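\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Les}{\mathbb{L}}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\tr}{tr}
\def\<{\langle}
\def\>{\rangle}

\title{A short proof of the classification of infinitesimally Moebius bendable hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jimenez and Tojeiro \cite{JT3} classified the umbilic-free hypersurfaces $f\colon M^n\to\R^{n+1}$, $n\geq 5$, that have a non-trivial variation preserving the Moebius metric to first order. Their proof rests on the classification of hypersurfaces with conformal infinitesimal bendings. We give a short, self-contained proof of their theorem, including its converse. A variation is encoded in an exact one-form with values in the Lie algebra of the Moebius group, and the classification is read off from the closedness of this form.
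\end{abstract}

\section{Introduction}

Let $f\colon M^n\to\R^{n+1}$ be a hypersurface with induced metric $g$, and let $A$ and $H$ be its shape operator and mean curvature for a local unit normal $N$. All hypersurfaces of $\R^{n+1}$ in this article are free of umbilics. The \emph{Moebius metric} $g^*$ and the \emph{Moebius shape operator} $B$ of $f$ are
\begin{equation}\label{moeb}
g^*=\phi^2g,\qquad B=\phi^{-1}(A-HI),
\end{equation}
where $\phi>0$ is given by $\phi^2=\frac{n}{n-1}\tr(A-HI)^2$. Thus $\tr B=0$ and $\tr B^2=(n-1)/n$. Both tensors are Moebius invariant, and for $n\geq3$ they form a complete set of invariants by a theorem of Wang \cite{Wa}.

The hypersurfaces that $g^*$ alone fails to determine were studied by Li, Ma and Wang \cite{LMW}, whose list was completed for $n\geq5$ by Jimenez and Tojeiro \cite{JT2}. They are special cases of Cartan's conformally deformable hypersurfaces \cite{Ca}. We are concerned with the linearized problem, which was solved in \cite{JT3}.

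Consider a smooth family of immersions $f_t\colon M^n\to\R^{n+1}$ with $f_0=f$, and write a prime for $\partial/\partial t|_{t=0}$. The family is an \emph{infinitesimal Moebius variation} if $(g^*)'=0$. It is \emph{trivial} on an open set if $f'$ agrees there with a conformal Killing field of $\R^{n+1}$ along $f$. One calls $f$ \emph{infinitesimally Moebius bendable} if it has an infinitesimal Moebius variation that is trivial on no nonempty open set. It is \emph{locally} so if every point has a neighborhood with this property.

Two classes of hypersurfaces occur in the solution. Write $\Q^k_\epsilon$ for the simply connected space form of curvature $\epsilon$. A surface $h\colon L^2\to\Q^3_\epsilon$ gives a hypersurface of $\R^{n+1}$: the cylinder over $h$ if $\epsilon=0$, the cylinder over the cone over $h$ if $\epsilon=1$, and the rotation hypersurface with profile $h$, taken in the half-space model, if $\epsilon=-1$. Its Moebius images are the \emph{conformally surface-like hypersurfaces determined by $h$}. The surface $h$ is \emph{isothermic} if it has conformal curvature line coordinates around every non-umbilic point. It is a \emph{generalized cone} if $h(u,t)=\exp_{\gamma(u)}t\zeta(u)$, where $\gamma$ is a unit-speed curve in an umbilical surface $\Q^2_c\subset\Q^3_\epsilon$, $c\geq\epsilon$, and $\zeta$ is a unit normal to $\Q^2_c$ along $\gamma$.

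The second class is described in the Lorentz space $\Les=\Les^{n+3}$. Fix null vectors $v,w$ with $\<v,w\>=1$ and a linear isometry $C\colon\R^{n+1}\to\{v,w\}^\perp$. Then $\Psi(x)=v+Cx-\frac12\|x\|^2w$ embeds $\R^{n+1}$ isometrically in the light cone, and Moebius transformations correspond to orthochronous Lorentz transformations acting on null lines (see \cite[Chapter 9]{DT}). Set
$$
F=\phi\,\Psi\circ f,\qquad \xi=\Psi_*N+H\,\Psi\circ f.
$$
The map $F$ induces the metric $g^*$. The map $\xi$ takes values in the de Sitter space $\Sf^{n+2}_{1,1}=\{x\in\Les:\<x,x\>=1\}$ and represents the \emph{central sphere congruence} of $f$. This congruence is \emph{determined by a surface} $s\colon L^2\to\Sf^{n+2}_{1,1}$ if $\xi=s\circ\pi$ for a submersion $\pi\colon M^n\to L^2$.

\begin{theorem}[Jimenez--Tojeiro \cite{JT3}]\label{main}
If $f\colon M^n\to\R^{n+1}$, $n\geq5$, is infinitesimally Moebius bendable, then $M^n$ has an open dense subset $\mathcal U^*$ on each connected component $U$ of which one of the following holds:
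\begin{itemize}
\item[(i)] $f$ is conformally surface-like, determined by an isothermic surface $h\colon L^2\to\Q^3_\epsilon$ with $\epsilon\in\{-1,0,1\}$;
\item[(ii)] the central sphere congruence of $f$ is determined by a space-like minimal surface $s\colon L^2\to\Sf^{n+2}_{1,1}$.
\end{itemize}
At every point of $M^n$ some principal curvature has multiplicity $n-1$ or $n-2$. The multiplicity is $n-1$ on $U$ exactly when (i) holds on $U$ with $h$ a generalized cone.

In the other direction, a hypersurface of type (ii) is infinitesimally Moebius bendable if it is simply connected, and a hypersurface of type (i) is locally infinitesimally Moebius bendable on an open dense subset.
\end{theorem}

The proof in \cite{JT3}, the only one we know of, singles out the Moebius bendings among the conformal infinitesimal bendings. It uses the fundamental theorem for the latter \cite{DJ} and their classification by Dajczer, Jimenez and Vlachos \cite{DJV}, and it examines in turn the parabolic, hyperbolic and elliptic cases of that classification. It also needs the splitting theorem of \cite{DFT} and the results on infinitesimal Bonnet bendings in \cite{JT1}.

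Our proof uses none of these. Besides the light cone model, it needs only linear algebra, the structure equations of a surface, the Frobenius theorem and the Poincar\'e lemma. Its starting point is the following criterion, in which $\Lambda^2\Les$ is identified with $\mathfrak{so}(\Les)$ by $(a\wedge b)x=\<b,x\>a-\<a,x\>b$.

\begin{theorem}\label{form}
An oriented hypersurface $f\colon M^n\to\R^{n+1}$, $n\geq3$, is infinitesimally Moebius bendable if and only if $M^n$ carries an exact $\Lambda^2\Les$-valued one-form
\begin{equation}\label{eta}
\eta=\xi\wedge\omega+F\wedge F_*Q,\qquad \omega=F_*D+\kappa F,
\end{equation}
where $\kappa$ is a real one-form, $D$ and $Q$ are symmetric endomorphisms of $TM$, $D\neq0$ on a dense subset, and
\begin{equation}\label{traces}
\tr D=\tr BD=0.
\end{equation}
\end{theorem}

The algebraic part of the equation $d\eta=0$ shows that $B$ has an eigenvalue $\lambda$ of multiplicity at least $n-2$, and then there are just two cases. Where $\lambda\equiv0$, conclusion (ii) holds without further use of the variation. Where $\lambda\neq0$, the form factors as $\eta=(\xi+\lambda F)\wedge\omega$, and its closedness produces both the surface $h$ and its isothermic coordinates. For the converse we write $\eta$ down explicitly.

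Several of these ideas have earlier sources. The primitive of $\eta$ is a Moebius version of the classical rotation field of an infinitesimal bending \cite[Chapter 12]{Sp}. Closed Lie algebra valued one-forms are a standard tool for deformation problems in conformal geometry (see \cite{Pe}), and the link between isothermic surfaces and infinitesimal bendings that preserve the mean curvature is classical (see \cite{CGS,JT1}). The alternative $\lambda=0$ or $\lambda\neq0$ appears for finite deformations in \cite{JT2}. Recognizing cylinders, cones and rotation hypersurfaces by a constant subspace of $\Les$ is the method of the reduction theorem in \cite{LMW}. Finally, in case (ii) the form $\eta$ is the usual conserved current of a harmonic map into a sphere (see \cite{He}).

\section{Hypersurfaces in the light cone}

This section fixes notation and records a few elementary facts. Inner products of vectors tangent to $M^n$ are taken in the Moebius metric.

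A \emph{lift} of $f$ is a map $G=\sigma\,\Psi\circ f$ with $\sigma>0$. A \emph{tangent sphere} is a map $S=\Psi_*N+c\,\Psi\circ f$ with $c\in C^\infty(M)$. Up to sign, the tangent spheres are the unit vector fields orthogonal to $G$ and $G_*TM$. The Weingarten formula gives
\begin{equation}\label{wein}
dS\equiv-G_*A_{G,S}\pmod G,\qquad A_{G,S}=\sigma^{-1}(A-cI).
\end{equation}
Hence $A_{F,\xi}=B$, and \eqref{moeb} yields the same $g^*$ and $B$ when the pair $(g,A)$ is replaced by $(\<dG,dG\>,A_{G,S})$.

For $\Les$-valued one-forms we write $(\beta\wedge\omega)(X,Y)=\beta(X)\wedge\omega(Y)-\beta(Y)\wedge\omega(X)$. If $\omega$ takes values in $S^\perp$, the two terms of $d(S\wedge\omega)=dS\wedge\omega+S\wedge d\omega$ lie in the complementary spaces $\Lambda^2S^\perp$ and $S\wedge S^\perp$. Therefore
\begin{equation}\label{closed}
d(S\wedge\omega)=0\iff dS\wedge\omega=0\ \text{ and }\ d\omega\equiv0\pmod S.
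\end{equation}

\begin{lemma}\label{kernel}
Let $\beta=F_*P+\kappa F$, where $P$ is symmetric of constant rank at most $n-2$. If $d\beta$ takes values in $\spa\{F,\xi\}$, then $\ker P$ is integrable and $\beta$ vanishes on it.
\end{lemma}

\begin{proof}
For linearly independent local sections $T_1,T_2$ of $\ker P$,
$$
d\beta(T_1,T_2)\equiv F_*\big(\kappa(T_2)T_1-\kappa(T_1)T_2-P[T_1,T_2]\big)\pmod F.
$$
The vector in parentheses must vanish. As the image of $P$ is orthogonal to its kernel, each of its three terms vanishes.
\end{proof}

\begin{lemma}\label{spans}
If $F$ maps a submanifold $\Sigma^{n-2}\subset M^n$ into an $n$-dimensional Lorentzian subspace $W\subset\Les$, then $F(\Sigma)$ spans $W$.
\end{lemma}

\begin{proof}
The null lines of $W$ form a round $(n-2)$-sphere, into which $x\mapsto\R F(x)$ immerses $\Sigma$. The image is open, so it lies in no hyperplane section.
\end{proof}

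We next describe conformally surface-like hypersurfaces. Let $K\subset\Les$ be a four-dimensional subspace, and put $\epsilon=1$, $0$ or $-1$ according as $K$ is space-like, degenerate or Lorentzian. Subspaces with the same $\epsilon$ differ by an orthochronous Lorentz transformation. Define an isometric embedding $\Theta$ of $\Q^3_\epsilon\times\Q^{n-2}_{-\epsilon}$ into the half of the light cone containing $v$ as follows. If $\epsilon\neq0$, realize the factors as quadrics in $K$ and $K^\perp$, and let $\Theta(x,y)=x+y$. If $\epsilon=0$, move $K$ to $\R w\oplus C(\R^3\times 0)$ and let $\Theta=\Psi$. In all cases $\Theta_*$ identifies $T_x\Q^3_\epsilon$ with $K\cap\Theta(x,y)^\perp$, in a way that does not depend on $y$.

A hypersurface is conformally surface-like, determined by $h$, precisely when it has a lift $G=\Theta\circ(h\times\mathrm{id})$ for some $K$. This is clear for $\epsilon=0$. For $\epsilon=1$ and $\epsilon=-1$ it follows by taking $m=4$ and $m=n-1$, respectively, in
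$$
r^{-1}\Psi(rx,p)=C(x,0)+r^{-1}\big(\Psi(0,p)-\tfrac12r^2w\big),\qquad x\in\Sf^{m-1},
$$
since the last term maps the half-space model $\{(r,p):r>0,\ p\in\R^{n+1-m}\}$ isometrically onto the hyperbolic space in $C(\R^m\times0)^\perp$.

Suppose that $e_1,e_2$ is an orthonormal principal frame of $h$, with dual forms $\theta_1,\theta_2$, connection form $\tau$, unit normal $S$ and principal curvatures $k_1,k_2$. Regard $e_1,e_2,S$ as maps into $K$. With $z_0=\epsilon h$ if $\epsilon\neq0$ and $z_0=w$ if $\epsilon=0$, the structure equations of $h$ are
\begin{equation}\label{surf}
\begin{gathered}
de_1=\tau e_2+\theta_1(k_1S-z_0),\qquad de_2=-\tau e_1+\theta_2(k_2S-z_0),\\
dS=-k_1\theta_1e_1-k_2\theta_2e_2,\qquad d\theta_1=\tau\wedge\theta_2,\qquad d\theta_2=-\tau\wedge\theta_1.
\end{gathered}
\end{equation}
Here $S$ is a tangent sphere of the hypersurface, suitably oriented, and $A_{G,S}$ has eigenvalues $k_1,k_2,0,\dots,0$.

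\begin{lemma}\label{iso}
Let $\omega=\varphi^2(\theta_2e_1+\theta_1e_2)$ with $0<\varphi\in C^\infty(L)$. Then $S\wedge\omega$ is closed if and only if $\varphi\theta_1$ and $\varphi\theta_2$ are closed, that is, are locally the differentials of conformal curvature line coordinates of $h$.
\end{lemma}

\begin{proof}
By \eqref{surf} we have $dS\wedge\omega=0$ and, modulo $S$,
\begin{align*}
d\omega&\equiv\big(d(\varphi^2\theta_2)+\varphi^2d\theta_2\big)e_1+\big(d(\varphi^2\theta_1)+\varphi^2d\theta_1\big)e_2\\
&=2\varphi\big(d(\varphi\theta_2)e_1+d(\varphi\theta_1)e_2\big).
\end{align*}
Now apply \eqref{closed}.
\end{proof}

The last fact is known \cite[Corollary 12]{JT1}. We include a proof.

\begin{lemma}\label{cone}
An isothermic surface with $k_2=0\neq k_1$ everywhere is locally a generalized cone. Every generalized cone has a vanishing principal curvature.
\end{lemma}

\begin{proof}
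Take coordinates with $\theta_i=r\,du_i$. The $e_2$-component of $d(dS)=0$ gives $\tau\wedge\theta_1=0$. So $\theta_2=dt$ for a function $t$ of $u_2$, the factor $r$ depends only on $t$, and $\tau=-a\theta_1$ with $a=d(\log r)/dt$. The covariant differential of $e_2$ in $\Q^3_\epsilon$ is then $a\theta_1e_1$. Hence the $t$-curves are geodesics of $\Q^3_\epsilon$. Moreover, along a curve $\gamma=h|_{\{t=t_0\}}$ the vector $p=e_2-a_0\gamma$, where $a_0=a(t_0)$, is constant in $\R^3$ (if $\epsilon=0$) or in $K$. Thus $\gamma$ lies in an umbilical surface with unit normal $p+a_0x$, and this normal equals $e_2$ along $\gamma$. The surface is given by $\<x,p\>=-\epsilon a_0$ if $\epsilon\neq0$, by $\|p+a_0x\|=1$ if $\epsilon=0\neq a_0$, and is a plane otherwise.

For the second assertion, the unit normal of $\gamma$ in $\Q^2_c$ is normal to the generalized cone and does not depend on $t$.
\end{proof}

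\section{Proof of Theorem \ref{form}}

We begin with two computations.

\begin{lemma}\label{gausslemma}
If a form $\eta$ as in \eqref{eta} is closed, then
\begin{equation}\label{gauss}
BX\wedge DY+DX\wedge BY=X\wedge QY+QX\wedge Y\quad\text{for all }X,Y.
\end{equation}
If in addition $D=0$ on an open set, then $\eta=0$ there.
\end{lemma}

\begin{proof}
Modulo terms with a factor $F$ or $\xi$ we have $d\eta\equiv-F_*B\wedge F_*D+dF\wedge F_*Q$, which gives \eqref{gauss}. If $D=0$, then \eqref{gauss} says that any two of the $n\geq3$ eigenvalues of $Q$ add up to zero. So $Q=0$ and $\eta=\xi\wedge\omega$. By \eqref{closed} and Lemma \ref{kernel} with $P=0$, we get $\omega=0$.
\end{proof}

\begin{lemma}\label{vary}
Let $G_t$ and $S_t$ be lifts and tangent spheres of a variation $f_t$, with $G_0=F$ and $S_0=\xi$. Suppose that $\Omega\colon M^n\to\mathfrak{so}(\Les)$ satisfies
\begin{equation}\label{Omega}
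G'=\Omega F,\qquad dG'=\Omega\,dF,\qquad S'=\Omega\xi.
\end{equation}
Then $\bar g_t=\<dG_t,dG_t\>$ and $\bar A_t=A_{G_t,S_t}$ satisfy
$$
\bar g'=0,\qquad\<\bar A'X,Y\>=-\<d\Omega(X)\xi,F_*Y\>.
$$
\end{lemma}

\begin{proof}
The first equality holds because $\Omega$ is skew-symmetric. For the second, differentiate $\bar g_t(\bar A_tX,Y)=-\<S_{t*}X,G_{t*}Y\>$ and use $dS'=\Omega\,d\xi+(d\Omega)\xi$. The two terms containing $\Omega$ itself cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{form}]
Let $f_t$ be an infinitesimal Moebius variation that is nowhere trivial. In local coordinates, complete $F_t,\xi_t,\partial_1F_t,\dots,\partial_nF_t$ to a basis of $\Les$ by the unique null vector that has inner product $1$ with $F_t$ and is orthogonal to the others. Since $(g^*)'=0$, the Gram matrix of this basis has zero derivative at $t=0$. Hence the endomorphism $\Omega$ that sends each basis vector to its derivative is skew-symmetric. It is independent of the coordinates, and it satisfies \eqref{Omega} for $(G_t,S_t)=(F_t,\xi_t)$.

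Put $\eta=d\Omega$. Applying $d$ to the first two equations in \eqref{Omega} gives
$$
\eta(X)F=0,\qquad\eta(X)F_*Y=\eta(Y)F_*X.
$$
So $\<\eta(X)F_*Y,F_*Z\>$ is symmetric in $X,Y$ and skew-symmetric in $Y,Z$, and therefore vanishes. The form $\omega=-\eta\xi$ takes values in $\{F,\xi\}^\perp=F_*TM\oplus\R F$. By Lemma \ref{vary}, $\omega=F_*D+\kappa F$ with $D=B'$. This tensor is symmetric because $(g^*)'=0$, and it satisfies \eqref{traces} because $\tr B_t$ and $\tr B_t^2$ are constant.

The bivector $\eta(X)-\xi\wedge\omega(X)$ annihilates $F$ and $\xi$, so it lies in $\Lambda^2(F_*TM\oplus\R F)$. We have just seen that its component in $\Lambda^2F_*TM$ is zero. Thus \eqref{eta} holds for some $Q$, which is symmetric because
$$
\eta(X)F_*Y=\<DX,Y\>\xi+\<QX,Y\>F.
$$
If $D$ vanished on a connected open set, $\Omega$ would be constant there by Lemma \ref{gausslemma}. The equation $F'=\Omega F$ would then say that $f'$ is the restriction of the conformal Killing field with flow $\exp(t\Omega)$. So $D\neq0$ on a dense subset.

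Conversely, let $\eta=d\Omega$ be as in the statement. Since $\Omega F\perp F$, we can write $\Omega F=\phi\,\Psi_*\mathcal T+aF$ for a vector field $\mathcal T$ along $f$ and a function $a$. Take a variation $f_t$ by immersions with $f'=\mathcal T$.\footnote{One may take $f_t=f+\sum_j\rho_j\delta_j\sin(t/\delta_j)\,\mathcal T$, where $\{\rho_j\}$ is a locally finite partition of unity with compact supports. If the constants $\delta_j>0$ are small enough, $f_t$ is an immersion for all $t$, even when $M^n$ is not compact.} The lifts $G_t=e^{ta}\phi\,\Psi\circ f_t$ satisfy $G'=\Omega F$, and $dG'=\Omega\,dF$ because $\eta F=0$. Choose tangent spheres $S_t$ with $S_0=\xi$. Differentiating $\<S_t,S_t\>=1$ and $\<S_t,G_t\>=\<S_t,dG_t\>=0$ shows that $S'-\Omega\xi$ is orthogonal to $\xi$, $F$ and $F_*TM$, so it equals $bF$ for some function $b$. After replacing $S_t$ by $S_t-tbG_t$, all of \eqref{Omega} holds.

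Lemma \ref{vary} now gives $\bar g'=0$ and $\bar A'=D$. Computing \eqref{moeb} from the pair $(\bar g_t,\bar A_t)$, and using $\bar A_0=B$ and \eqref{traces}, we obtain $(g^*)'=0$ and $B'=D$. Finally, $B'$ depends only on $\mathcal T$. By the Moebius invariance of $B$, it vanishes on any open set where $\mathcal T$ is the restriction of a conformal Killing field. Hence $f_t$ is nowhere trivial.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first solve \eqref{gauss} at a point. The corresponding step in \cite{JT3} relies on the theory of flat bilinear forms, through \cite{DJV}. With \eqref{traces} at hand a direct argument suffices.

\begin{lemma}\label{algebra}
Let $B,D,Q$ be symmetric endomorphisms of $\R^n$, $n\geq5$, that satisfy \eqref{traces} and \eqref{gauss}, with $B\neq0\neq D$ and $\tr B=0$. Then $B$ has an eigenvalue $\lambda$ of multiplicity at least $n-2$. If $\lambda\neq0$, then $Q=\lambda D$, the rank of $D$ is two, and $B=\lambda I$ on $\ker D$.
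\end{lemma}

\begin{proof}
Take an orthonormal basis with $BX_i=a_iX_i$, and put $d_i=D_{ii}$. For distinct indices $i,j,l$, equation \eqref{gauss} gives
\begin{equation}\label{entries}
a_lD_{ij}=Q_{ij},\qquad a_id_j+a_jd_i=Q_{ii}+Q_{jj}.
\end{equation}
If $D_{ij}\neq0$ for some $i\neq j$, then all $a_l$ with $l\neq i,j$ agree. Suppose instead that $D$ is diagonal. As $I,B,D$ are nonzero and mutually orthogonal, the points $p_i=(a_i,d_i)\in\R^2$ are not collinear. For distinct $i,j,l,m$, the second equation in \eqref{entries} implies
$$
(a_i-a_j)(d_l-d_m)+(d_i-d_j)(a_l-a_m)=0,
$$
so $p_i-p_j$ and $p_l-p_m$ are orthogonal for a nondegenerate bilinear form. Hence, whenever three of the points form a triangle, all the others coincide. Say that $p_1,p_2,p_3$ form a triangle, so that $p_4=\dots=p_n$. This point is off one of the three side lines, say $p_1p_2$, and then $p_3=p_5$. In either case we may assume that $a_3=\dots=a_n=\lambda$.

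Let $\lambda\neq0$ and put $b_i=a_i-\lambda$. Then $b_1+b_2=-n\lambda\neq0$, and we may suppose $b_1\neq0$. If $b_2=0$, choose $X_2,\dots,X_n$ so that $DX_1\in\spa\{X_1,X_2\}$. In terms of $R=Q-\lambda D$, equations \eqref{entries} become
$$
b_lD_{ij}=R_{ij},\qquad b_id_j+b_jd_i=R_{ii}+R_{jj}.
$$
Taking $l\geq3$ in the first shows that $R$ is diagonal. The second gives $R_{jj}=0$ for $j\geq3$, and then $R_{ii}=b_id_j$ for $i\leq2<j$. So $d_3,\dots,d_n$ have a common value $\delta$, and $b_1d_2+b_2d_1=(b_1+b_2)\delta$. Adding $b_1d_1+b_2d_2=\tr((B-\lambda I)D)=0$ yields $d_1+d_2=\delta$. Therefore $0=\tr D=(n-1)\delta$, whence $\delta=0$ and $R=0$.

Now $l=1$ gives $D_{ij}=0$ for $2\leq i<j$. Also $D_{1j}=0$ for $j\geq3$, by taking $l=2$ if $b_2\neq0$ and by the choice of basis otherwise. Thus $D$ annihilates $X_3,\dots,X_n$. Being nonzero and traceless, it has rank two.
\end{proof}

The next two propositions treat the cases $\lambda=0$ and $\lambda\neq0$. The first is a conformal analogue of the description of minimal hypersurfaces of rank two by Dajczer and Gromoll \cite{DG}.

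\begin{proposition}\label{zero}
If $B$ has rank at most two everywhere, then the central sphere congruence of $f$ is locally determined by a space-like minimal surface.
\end{proposition}

\begin{proof}
The eigenvalues of $B$ are $k,-k,0,\dots,0$ with $k\neq0$. By \eqref{wein} and Lemma \ref{kernel} for $\beta=d\xi$, the distribution $\Delta=\ker B$ is integrable and $\xi=s\circ\pi$, where $\pi$ is the projection onto a local leaf space $L^2$. For $X,Y\in\Delta^\perp$ we have
\begin{equation}\label{conf}
\<\xi_*X,\xi_*Y\>=\<BX,BY\>=k^2\<X,Y\>,
\end{equation}
so $s$ is a space-like immersion. Its normal spaces in $\Sf^{n+2}_{1,1}$ are Lorentzian of dimension $n$, and $F$ maps each leaf into the corresponding one. Its second fundamental form satisfies
$$
\<\alpha^s(\pi_*X,\pi_*Y),F\>=-\<\xi_*X,F_*Y\>=\<BX,Y\>.
$$
By \eqref{conf} and $\tr B=0$, the mean curvature vector of $s$ is orthogonal to $F$ along the whole leaf. It vanishes by Lemma \ref{spans}.
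\end{proof}

\begin{proposition}\label{nonzero}
Let $n\geq5$ and let $\eta$ be as in Theorem \ref{form}. If $D$ and the eigenvalue $\lambda$ of Lemma \ref{algebra} vanish nowhere, then $f$ is locally conformally surface-like, determined by an isothermic surface.
\end{proposition}

\begin{proof}
By Lemma \ref{algebra}, $\Delta=\ker D$ is a smooth distribution of rank $n-2$ on which $B=\lambda I$. So $\lambda$ is smooth, and $Q=\lambda D$ means that
$$
\eta=S\wedge\omega,\qquad S=\xi+\lambda F.
$$
By \eqref{closed} and Lemma \ref{kernel}, $\Delta$ is integrable and $\omega|_\Delta=0$.

\medskip\noindent\emph{Step 1: an adapted frame.}
As $\tr D=0$, there is a local orthonormal frame of $\Delta^\perp$ with $DX_1=\mu X_2$, $DX_2=\mu X_1$ and $\mu>0$. The condition $\tr BD=0$ says that $\<BX_1,X_2\>=0$. Hence $(B-\lambda I)X_i=\mu c_iX_i$, with $c_1+c_2=-n\lambda/\mu\neq0$. Put $\alpha_i=\mu\<X_i,\cdot\>$ and define $e_1,e_2$ by
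$$
\omega=\alpha_2e_1+\alpha_1e_2.
$$
Then $e_i\equiv F_*X_i\pmod F$. So $e_1,e_2,S$ are orthonormal, and $W=\{e_1,e_2,S\}^\perp$ is Lorentzian of dimension $n$ and contains $F$. Since $dS\wedge\omega=0$, the $W$-component of $dS$ has zero exterior product with both $\alpha_1$ and $\alpha_2$, and hence vanishes. By \eqref{wein} we can therefore write
\begin{equation}\label{frame}
\begin{gathered}
dS=-c_1\alpha_1e_1-c_2\alpha_2e_2,\\
de_1=\tau e_2+c_1\alpha_1S+\nu_1,\qquad de_2=-\tau e_1+c_2\alpha_2S+\nu_2,
\end{gathered}
\end{equation}
with a real one-form $\tau$ and $W$-valued one-forms $\nu_i$. The condition $d\omega\equiv0\pmod S$ reads
\begin{equation}\label{domega}
d\alpha_1=-\tau\wedge\alpha_2,\qquad d\alpha_2=\tau\wedge\alpha_1,\qquad\nu_1\wedge\alpha_2+\nu_2\wedge\alpha_1=0,
\end{equation}
and the $e_1$-component of $d(dS)=0$ then becomes
\begin{equation}\label{ddS}
dc_1\wedge\alpha_1=(c_1+c_2)\,\tau\wedge\alpha_2.
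\end{equation}

\medskip\noindent\emph{Step 2: a constant subspace.}
Evaluate \eqref{ddS} and the last equation in \eqref{domega} on the pairs $(T,X_i)$ with $T\in\Delta$. Because $c_1+c_2\neq0$, we find that $\tau,\nu_1,\nu_2$ vanish on $\Delta$. So $e_1,e_2,S$ are constant along the leaves by \eqref{frame}, and $\alpha_i$ and $d\alpha_i$ have zero contraction with $\Delta$ by \eqref{domega}. Thus $e_i$, $S$, $W$, $\nu_i$ and $\alpha_i$ all descend to a local leaf space $L^2$.

Write $\nu_i=\alpha_1\nu_{i1}+\alpha_2\nu_{i2}$, where the $\nu_{ij}\in W$ are constant along the leaves. From
$$
\<\nu_i,F\>=-\<e_i,dF\>=-\alpha_i/\mu
$$
we see that $\nu_{12}$ and $\nu_{21}$ are orthogonal to $F$ along each leaf, so they vanish by Lemma \ref{spans}. Moreover $\nu_{11}=\nu_{22}$ by \eqref{domega}. Hence
$$
\nu_i=-\alpha_iz,\qquad\text{where } z\in W\text{ and }\<z,F\>=1/\mu\neq0.
$$
Let $K=\spa\{e_1,e_2,S,z\}$. By \eqref{frame}, the forms $de_i$ and $dS$ take values in $K$. Then $0=d(de_i)\equiv\alpha_i\wedge dz\pmod K$ for $i=1,2$, so $dz$ takes values in $K$ as well. Therefore $K$ is a constant four-dimensional subspace.

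\medskip\noindent\emph{Step 3: the surface.}
Let $\Theta$ be the embedding associated with $K$. If $K$ is nondegenerate, the $K$-component of $F$ is a nonzero multiple of the non-null vector $z$. If $K$ is degenerate, $z$ spans its null line, and $\<z,F\>\neq0$. In both cases $F$ can be rescaled to a lift $G=\Theta(h,y)$, with maps $h$ into $\Q^3_\epsilon$ and $y$ into $\Q^{n-2}_{-\epsilon}$.

The tangent space of $\Q^3_\epsilon$ at $h$ is $K\cap G^\perp=\spa\{e_1,e_2,S\}$. Projecting $dG$ onto it gives
$$
dh=\theta_1e_1+\theta_2e_2,\qquad\theta_i=\<dG,e_i\>=\varphi^{-2}\alpha_i,
$$
for some function $\varphi>0$. So $h$ descends to an immersion of $L^2$, and $\theta_i$ and $\varphi$ descend with it. Since $G$ is an immersion, $y$ is a local diffeomorphism on each leaf. Thus $G=\Theta\circ(h\times\mathrm{id})$ locally. The surface $h$ has unit normal $S$ and, by \eqref{frame}, principal frame $e_1,e_2$. As $\omega=\varphi^2(\theta_2e_1+\theta_1e_2)$ and $S\wedge\omega$ is closed, $h$ is isothermic by Lemma \ref{iso}.
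\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be infinitesimally Moebius bendable, and let $V\subset M^n$ be a nonempty oriented open set. By Theorem \ref{form} and Lemmas \ref{gausslemma} and \ref{algebra}, $B$ has an eigenvalue $\lambda$ of multiplicity at least $n-2$ on the dense subset of $V$ where $D\neq0$. By continuity this holds on all of $V$, and the multiplicity is $n-1$ or $n-2$ as there are no umbilics. The function $\lambda$ is continuous, being the third eigenvalue of $B$ in increasing order.

Consequently $V$ contains a nonempty connected open set $U$ on which $D$ has no zeros, the multiplicity is constant, and $\lambda$ is either identically zero or nowhere zero. Shrink $U$ as needed. If $\lambda\equiv0$, then (ii) holds by Proposition \ref{zero}, and the multiplicity is $n-2$. Otherwise (i) holds by Proposition \ref{nonzero}. Whenever (i) holds, the multiplicity is $n-1$ exactly when one of $k_1,k_2$ vanishes. By Lemma \ref{cone}, for small $U$ this happens exactly when $h$ is a generalized cone.

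Take a maximal family of pairwise disjoint sets $U$ with these properties. Since $V$ was arbitrary, its union $\mathcal U^*$ is dense, and the connected components of $\mathcal U^*$ are the members of the family. This proves the direct statement.

For the converse, note that if $S=\xi+cF$ is a tangent sphere and $\omega\equiv F_*D\pmod F$, then $S\wedge\omega$ has the form \eqref{eta} with $Q=cD$. Suppose that, in some orthonormal principal basis at each point,
\begin{equation}\label{swap}
DX_1=\mu X_2,\qquad DX_2=\mu X_1,\qquad DX_j=0\quad(j\geq3),
\end{equation}
with $\mu\neq0$. Then $D$ is symmetric, nowhere zero, and satisfies \eqref{traces}. By Theorem \ref{form}, on a simply connected domain it is enough to find a closed form $S\wedge\omega$ for which \eqref{swap} holds.

Let $f$ be of type (i). Discard the boundary of the umbilic set of $h$, which is closed and nowhere dense. Near any remaining point $h$ has conformal curvature line coordinates $u_1,u_2$; in the interior of the umbilic set any conformal coordinates will do. Write $du_i=\varphi\theta_i$. The form $S\wedge\omega$ of Lemma \ref{iso} is closed and satisfies \eqref{swap}. So $f$ is locally infinitesimally Moebius bendable on an open dense subset.

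Let $f$ be simply connected and of type (ii), with $\xi=s\circ\pi$. Since $\<\xi_*X,\xi_*Y\>=\<BX,BY\>$ and $s$ is space-like, $\Delta=\ker B$ equals $\ker\pi_*$. Hence $B$ has eigenvalues $k,-k,0,\dots,0$, and \eqref{conf} holds. Orient $M^n$ and $\Delta^\perp$, and let $J$ be the rotation by $\pi/2$ on $\Delta^\perp$, extended by zero on $\Delta$. Put $\omega=-\xi_*J$. Then $\omega\equiv F_*BJ\pmod F$, and $D=BJ$ satisfies \eqref{swap}. By \eqref{conf}, in local conformal coordinates for $s$ the form $\xi\wedge\omega$ is, up to sign, the pull-back of
$$
(s\wedge s_{u_1})\,du_2-(s\wedge s_{u_2})\,du_1.
$$
Its differential is $\big(s\wedge(s_{u_1u_1}+s_{u_2u_2})\big)\,du_1\wedge du_2$. This vanishes, because minimality of $s$ means that $s_{u_1u_1}+s_{u_2u_2}$ is a multiple of $s$. Therefore $f$ is infinitesimally Moebius bendable.
\end{proof}

\end{document}
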